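\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}{Example}

\def\R{\mathbb{R}}
\def\T{^{\sf T}}
\def\Det{\mathrm{Det}}
\def\Gram{\mathrm{Gram}}
\def\lin{\mathrm{lin}}
\def\Ort{\mathsf{O}}
\def\PP{\mathcal{P}}
\def\one{\mathbf{1}}

\title{Random ortho-homomorphisms and their Gram matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\tableofcontents

\begin{abstract}
Kunszenti-Kov\'acs, Lov\'asz and Szegedy showed that the homomorphisms of a
$d$-sparse graph into the orthogonality graph of $\R^d$ carry a nonzero Radon
measure with a Markovian conditioning. We give a short, self-contained proof,
which produces the same measure. For graphs with at most $d$ nodes, a linear
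change of variables shows that the density of the Gram matrix is a power of its
determinant, whatever the order in which the nodes are mapped. Larger graphs
need only Fubini's Theorem. The general position theorem of Lov\'asz, Saks and
Schrijver, on which the original proof depends, becomes a corollary.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph with $n$ nodes. An {\it
ortho-homomorphism} of $G$ in dimension $d$ assigns unit vectors in $\R^d$ to
the nodes so that the ends of each edge receive orthogonal vectors. It is in
{\it general position} if the images of any $d$ or fewer nodes are linearly
independent. We write $\Sigma_G$ for the space of ortho-homomorphisms in
general position. The graph is {\it $d$-sparse} if none of its complete
bipartite subgraphs (with both classes nonempty) has more than $d$ nodes. This
property passes to subgraphs, and it bounds all degrees by $d-1$.

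Looking for a notion of subgraph density in limit objects that are neither
dense nor of bounded degree, Kunszenti-Kov\'acs, Lov\'asz and Szegedy
\cite{KLSz} constructed a measure on $\Sigma_G$. They start from a random
process due to Lov\'asz, Saks and Schrijver \cite{LSS}: go through the nodes in
an order $p$, and give each node a uniform random unit vector orthogonal to the
vectors of its earlier neighbors. The resulting distribution $\rho_p$ depends
on $p$ in general, but an explicit positive weight $f_p$ (recalled in Section
\ref{SEC:SEQ}) removes the dependence. We reprove their main result
\cite[Theorem 2]{KLSz}, together with this description of the measure.

\begin{theorem}\label{THM:MAIN}
If $G$ is $d$-sparse, then $\Sigma_G$ carries a nonzero Radon measure $\varphi$
that has a Markovian conditioning. This measure is invariant under the
orthogonal group $\Ort(d)$, and $\varphi=f_p\cdot\rho_p$ for every ordering $p$
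of the nodes.
\end{theorem}

The proof in \cite{KLSz} has two substantial ingredients. One is the theorem of
\cite{LSS,LSS2} that $\rho_p$ is concentrated on $\Sigma_G$. The other is the
Radon--Nikodym derivative arising when two consecutive adjacent nodes are
interchanged, which is found by estimating volumes of sections of small cubes.
We use neither, and never analyze an interchange of adjacent nodes.
Independence of the ordering is obtained in two steps.

\medskip

\noindent{\it Small graphs.} If $n\le d$, then under $f_p\cdot\rho_p$ the Gram
matrix $M$ of the vectors has density $C_G\det(M)^{(d-n-1)/2}$. This expression
does not involve $p$, and it determines the measure.

\medskip

\noindent{\it Large graphs.} If $n>d$, then by induction only the last node of
$p$ can matter. Two nonadjacent nodes give the same measure by Fubini's
Theorem, and the complement of $G$ is connected.

\medskip

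Several of the ideas come from earlier work. Commuting nonadjacent nodes along
paths in the complement, and proving general position by moving a given set of
nodes to the front, are from \cite{LSS}. Gortler and Theran \cite{GT} gave a
topological version of that argument, with graphs on $d$ nodes as a base case.
These proofs compare null sets or dense subsets, and do not yield an identity
between measures. For triangle-free graphs in general Markov spaces, a related
reduction to complete bipartite subgraphs is carried out in \cite{KLSz2}. When
$G$ has no edges, the Gram density above is the classical Wishart-type formula
for independent random unit vectors; see \cite{CsSz} for its use in graph limit
theory, and \cite[Lemma 4]{CZ} for the usual telescoping proof, which we adapt.
What we add is the observation that the weight $f_p$ makes this formula valid
for {\it every} graph on at most $d$ nodes, and that no other geometric
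computation is needed for Theorem \ref{THM:MAIN}.

\section{Preliminaries}

\subsection{Notation}

We fix $d\ge2$ and a $d$-sparse graph $G$, and put $\Omega=S^{d-1}$. A {\it
partial map} is an element $z\in\Omega^S$, where $S\subseteq V$; the union of
partial maps $z$ and $y$ with disjoint domains is denoted by $zy$. We set
\[
\Gram(z)=(z_u\T z_v)_{u,v\in S},\qquad \Det(z)=\sqrt{\det\Gram(z)}.
\]
Thus $\Det(z)$ is the volume of the parallelepiped spanned by the vectors
$z_u$. Empty determinants are $1$, and Lebesgue measure on a zero-dimensional
space is the unit mass.

The surface area of $S^k$ is denoted by $A_k$ (so $A_0=2$). We need one
standard fact about spheres. For $a\ge0$ and $b\ge1$, projection onto $\R^a$
takes the surface measure of the unit sphere of $\R^a\oplus\R^b$ to the measure
with density
\begin{equation}\label{EQ:PROJ}
A_{b-1}\,(1-|w|^2)^{(b-2)/2}\qquad\text{on the ball }|w|<1.
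\end{equation}
For $a=0$ this is trivial. Otherwise, write a point of the sphere as
$(\xi\sin\theta,\eta\cos\theta)$ with unit vectors $\xi,\eta$, and divide the
surface element $\sin^{a-1}\theta\cos^{b-1}\theta\,d\theta\,d\xi\,d\eta$ by
$dw=\sin^{a-1}\theta\cos\theta\,d\theta\,d\xi$.

\subsection{Sequential mapping}\label{SEC:SEQ}

Let $z\in\Omega^S$ and $v\in V\setminus S$. Let $N$ be the set of neighbors of
$v$ in $S$, and let $k=|N|\le d-1$. To {\it extend $z$ to $v$}, we choose a
uniform random unit vector orthogonal to all $z_u$, $u\in N$. Following
\cite{KLSz}, we give this step the weight
\begin{equation}\label{EQ:WEIGHT}
\frac{c_kA_{d-k-1}}{\Det(z|_N)},\qquad\text{where}\quad
c_k=\frac{A_{d-1}^{k-1}}{A_{d-2}^{k}}.
\end{equation}
If $\Det(z|_N)=0$, we use the weight $1$ instead.

For a sequence $p$ of distinct nodes outside $S$, we extend $z$ to these nodes
in turn. Let $\rho_{z,p}$ be the distribution of the system $y$ of new vectors,
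let $f_{z,p}(y)$ be the product of the weights of the steps, and define
\[
\mu_{z,p}=f_{z,p}\cdot\rho_{z,p}.
\]
We omit $z$ from the notation if it is the empty map. All these objects are
Borel measurable in $z$. Since $0<f_{z,p}<\infty$, the measure $\mu_{z,p}$ is
nonzero and sigma-finite, and it has the same null sets as $\rho_{z,p}$.

For a concatenation $pq$ and a Borel function $g\ge0$, the definition gives
\begin{equation}\label{EQ:CHAIN}
\int g\,d\mu_{z,pq}=\iint g(yw)\,d\mu_{zy,q}(w)\,d\mu_{z,p}(y).
\end{equation}
If no edge joins a node of $p$ to a node of $q$, then $\mu_{zy,q}=\mu_{z,q}$
for all $y$, because each step depends only on the vectors of neighbors. In
this case Fubini's Theorem gives
\begin{equation}\label{EQ:PRODUCT}
\mu_{z,pq}=\mu_{z,p}\times\mu_{z,q}=\mu_{z,qp}.
\end{equation}

\subsection{Conditioning and Markov property}\label{SEC:COND}

A {\it conditioning} of a measure $\varphi$ on $\Omega^V$ specifies, for all
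$S\subseteq U\subseteq V$ and all $z\in\Omega^S$, a measure $\varphi_{z,U}$ on
the extensions of $z$ to $U$. We abbreviate $\varphi_z=\varphi_{z,V}$, and
require $\varphi_\emptyset=\varphi$ and the following.

\medskip

(C1) $\varphi_{z,U}$ is a sigma-finite Borel measure on $\Omega^{U\setminus
S}$, equal to the unit mass if $U=S$.

\medskip

(C2) $\varphi_{z,U}(B)$ is a Borel function of $z$ for each Borel set $B$.

\medskip

(C3) Whenever $T\subseteq S\subseteq U$ and $z\in\Omega^T$, and
$B\subseteq\Omega^{S\setminus T}$, $C\subseteq\Omega^{U\setminus S}$ are Borel,
\[
\varphi_{z,U}(B\times C)=\int_B\varphi_{zy,U}(C)\,d\varphi_{z,S}(y).
\]

\noindent The conditioning is {\it Markovian} if
$\varphi_z=\prod_i\varphi_{z,S\cup V_i}$ for all $S\subseteq V$ and
$z\in\Omega^S$, where the $V_i$ are the node sets of the components of
$G\setminus S$. As in \cite{KLSz}, these identities must hold for every $z$,
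with no exceptional set.

One point of normalization needs comment. In \cite[Section 2.3]{KLSz},
condition (C3) is printed for $U=V$, with the marginal of $\varphi_z$ on
$\Omega^{S\setminus T}$ in place of $\varphi_{z,S}$. We call this the {\it
normalized} form. For $S=T=\emptyset$ it forces a nonzero Radon measure to have
total mass $1$, while the measure constructed in \cite{KLSz} can even be
infinite. The form above is the one that fits that construction, and it is the
chain rule used in \cite{KLSz2}. Corollary \ref{COR:NORM} will show that the
existence statement holds with the normalized form as well.

\section{The main construction}

\subsection{The Gram matrix lemma}

Let $\PP_G$ be the set of positive definite $V\times V$ matrices $M$ with
$M_{vv}=1$ for $v\in V$ and $M_{uv}=0$ for $uv\in E$. The remaining entries,
one for each nonadjacent pair, serve as coordinates on $\PP_G$, and $dM$
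denotes Lebesgue measure in these coordinates.

\begin{lemma}\label{LEM:GRAM}
Let $n\le d$, and let $p$ be any ordering of $V$. Then the image of $\mu_p$
under $x\mapsto\Gram(x)$ is the measure $C_G\det(M)^{(d-n-1)/2}\,dM$ on
$\PP_G$, where
\[
C_G=\frac{A_{d-1}^{|E|-n}}{A_{d-2}^{|E|}}\,A_{d-1}A_{d-2}\cdots A_{d-n}.
\]
In particular, the vectors $x_v$ are linearly independent $\rho_p$-almost
surely.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $v$ be the last node
of $p$, let $N$ be the set of its neighbors, $k=|N|$ and $S=V\setminus\{v\}$.
By the induction hypothesis, the vectors $z\in\Omega^S$ chosen before $v$ are
almost surely linearly independent. Fix such a $z$, and put $M'=\Gram(z)$.

The vector $y$ of $v$ lies in the space
\[
\lin(z|_N)^\perp=L\oplus\lin(z)^\perp,\qquad\text{where}\quad
L=\lin(z)\cap\lin(z|_N)^\perp.
\]
By \eqref{EQ:WEIGHT}, $\mu_{z,v}$ is $c_k/\Det(z|_N)$ times the surface measure
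on the unit sphere of this space. Since $\lin(z)^\perp$ has dimension
$d-n+1\ge1$, formula \eqref{EQ:PROJ} shows that the projection $w$ of $y$ onto
$L$ has density
\begin{equation}\label{EQ:W}
\frac{c_kA_{d-n}}{\Det(z|_N)}\,(1-|w|^2)^{(d-n-1)/2}\qquad(|w|<1).
\end{equation}

The new coordinates of $M=\Gram(zy)$ are $t_u=z_u\T y=z_u\T w$ for $u\in
S\setminus N$. Here each $z_u$ can be replaced by its projection onto $L$.
These projections form a basis of $L$, spanning a parallelepiped of volume
\begin{equation}\label{EQ:JAC}
J=\frac{\Det(z)}{\Det(z|_N)}
\end{equation}
(volume is base times height). So $w\mapsto t$ is a linear bijection
$L\to\R^{S\setminus N}$ with Jacobian $J$. For any $w\in L$, the matrix $M$
with coordinates $(M',t)$ is obtained from the singular matrix $\Gram(zw)$ by
adding $1-|w|^2$ to the last diagonal entry. Hence
\begin{equation}\label{EQ:DET}
\det M=(1-|w|^2)\det M',
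\end{equation}
and $M\in\PP_G$ exactly when $|w|<1$. Dividing \eqref{EQ:W} by $J$ cancels
$\Det(z|_N)$, and we find that the density of $t$ is
\[
c_kA_{d-n}\,\frac{\det(M)^{(d-n-1)/2}}{\det(M')^{(d-n)/2}}\qquad(M\in\PP_G).
\]
This depends on $z$ only through $M'$, whose density is
$C_{G[S]}\det(M')^{(d-n)/2}$ by the induction hypothesis. By \eqref{EQ:CHAIN},
the density of $M$ is the product of the two, and $c_kA_{d-n}C_{G[S]}=C_G$.
\end{proof}

\subsection{Order-independent measure}

\begin{lemma}\label{LEM:ORDER}
All orderings $p$ of $V$ give the same measure $\mu_p$, and this measure is
$\Ort(d)$-invariant.
\end{lemma}

\begin{proof}
Each $\mu_p$ is invariant, since orthogonal transformations respect both the
random choices and their weights.

Suppose first that $n\le d$. For a Borel function $g\ge0$ on $\Omega^V$, let
$\bar g(x)$ be the average of $g(Qx)$ over $Q\in\Ort(d)$. By invariance, $\int
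g\,d\mu_p=\int\bar g\,d\mu_p$. Two systems of vectors with the same Gram matrix
differ by an orthogonal transformation, so $\bar g(x)$ is a function of
$M=\Gram(x)$. (It is a Borel function, since we may evaluate $\bar g$ at the
columns of $M^{1/2}$, padded with zeros.) By Lemma \ref{LEM:GRAM}, its integral
does not depend on $p$.

For $n>d$ we use induction on $n$. By the induction hypothesis and
\eqref{EQ:CHAIN}, all orderings that end with a given node $v$ give the same
measure, say $\nu_v$. If $u$ and $v$ are nonadjacent and $q$ is an ordering of
the other nodes, then \eqref{EQ:CHAIN} and \eqref{EQ:PRODUCT} give
\[
\nu_v=\mu_{quv}=\mu_{qvu}=\nu_u.
\]
The complement of $G$ is connected, since otherwise $G$ would have a complete
bipartite subgraph on all of its $n>d$ nodes. So all the $\nu_v$ are equal.
\end{proof}

Let $\varphi$ denote this common measure. The first assertion below is the
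general position theorem of \cite{LSS}.

\begin{corollary}\label{COR:GENPOS}
Every $\rho_p$ is concentrated on $\Sigma_G$, and $\varphi$ is a nonzero Radon
measure on $\Sigma_G$.
\end{corollary}

\begin{proof}
The measure $\varphi$ and all the distributions $\rho_p$ have the same null
sets. Given $D\subseteq V$ with $|D|\le d$, take an ordering that begins with
$D$. By Lemma \ref{LEM:GRAM} for $G[D]$, the maps that are linearly dependent
on $D$ form a null set for this ordering, and hence for all of these measures.

The metric space $\Sigma_G$ is locally compact and separable, being open in the
compact set of all ortho-homomorphisms. The determinants in \eqref{EQ:WEIGHT}
do not vanish on $\Sigma_G$, so $f_p$ is continuous there. Thus
$\varphi=f_p\cdot\rho_p$ is finite on compact subsets of $\Sigma_G$, and so it
is Radon. It is nonzero because $f_p>0$.
\end{proof}

\subsection{The conditioning}

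Identities \eqref{EQ:CHAIN} and \eqref{EQ:PRODUCT} already have the shape of
(C3) and of the Markov property. It remains to treat a null set of partial maps
consistently. Call $z\in\Omega^S$ {\it regular} if, for every $U$ with
$S\subseteq U\subseteq V$, all orderings $q$ of $U\setminus S$ give the same
measure $\mu_{z,q}$, and $zw\in\Sigma_{G[U]}$ for $\mu_{z,q}$-almost all $w$.
The empty map is regular, by Lemma \ref{LEM:ORDER} and Corollary
\ref{COR:GENPOS} applied to the graphs $G[U]$. We define
\[
\varphi_{z,U}=
\begin{cases}
\mu_{z,q}, & \text{if $z$ is regular or $U=S$},\\
0, & \text{otherwise}.
\end{cases}
\]

\begin{lemma}\label{LEM:MARKOV}
The measures $\varphi_{z,U}$ form a Markovian conditioning of $\varphi$.
Moreover, if $T\subseteq S$ and $z\in\Omega^T$ is regular, then $zy$ is regular
for $\varphi_{z,S}$-almost all $y$.
\end{lemma}

\begin{proof}
Regularity of $x\in\Omega^S$ amounts to countably many equations
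\begin{equation}\label{EQ:TEST}
\int_C\frac{d\mu_{x,q}}{f_{x,q}+f_{x,r}}=\int_C\frac{d\mu_{x,r}}{f_{x,q}+f_{x,r}},
\qquad \mu_{x,q}\{w:~xw\notin\Sigma_{G[U]}\}=0,
\end{equation}
where $U\supseteq S$, the sequences $q$ and $r$ are orderings of $U\setminus
S$, and $C$ runs through a countable algebra generating the Borel sets of
$\Omega^{U\setminus S}$. (The denominator makes both measures finite, so that
their values on this algebra determine them.) Both sides of each equation are
Borel functions of $x$. So the regular maps form a Borel set, which gives (C2);
condition (C1) is clear.

Let $z\in\Omega^T$ be regular, and let $p$ be an ordering of $S\setminus T$.
Substitute $x=zy$ in \eqref{EQ:TEST}, and integrate over $y$ in a Borel set $B$
with respect to $\mu_{z,p}$. By \eqref{EQ:CHAIN}, the two sides of the first
equation become integrals of one and the same function with respect to
$\mu_{z,pq}$ and $\mu_{z,pr}$, and the left side of the second becomes the
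$\mu_{z,pq}$-measure of a set of extensions outside $\Sigma_{G[U]}$. As $z$ is
regular, the integrated equations hold. Since $B$ is arbitrary and $\mu_{z,p}$
is sigma-finite, each equation holds for almost all $y$. This proves the second
assertion.

For regular $z$, condition (C3) now follows from \eqref{EQ:CHAIN}, and the
Markov property follows from \eqref{EQ:PRODUCT} by listing the components one
after the other. If $z$ is not regular, then (C3) is trivial for $S=T$, and it
reads $0=0$ for $S\ne T$. The Markov identity also reads $0=0$, unless $z$ is
defined on all of $V$, when both sides are the unit mass.
\end{proof}

Lemma \ref{LEM:ORDER}, Corollary \ref{COR:GENPOS} and Lemma \ref{LEM:MARKOV}
together prove Theorem \ref{THM:MAIN}.

\medskip

To get the normalized form of (C3), we divide by total masses. By a {\it box}
we mean a set $K=\prod_{v\in V}K_v$ with Borel sets $K_v\subseteq\Omega$.

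\begin{corollary}\label{COR:NORM}
There is a box $K$ with $0<\varphi(K)<\infty$. For every such box (in
particular, for $K=\Omega^V$ if $\varphi$ is finite), the probability measure
$\varphi|_K/\varphi(K)$ has a Markovian conditioning in the normalized form.
\end{corollary}

\begin{proof}
We can cover $\Sigma_G$ by countably many closed boxes consisting of maps in
general position. Each meets $\Sigma_G$ in a compact set, and at least one has
positive measure.

For $z\in\Omega^S$, let $\varphi'_z$ be the restriction of $\varphi_z$ to
$\prod_{v\notin S}K_v$, and let $h(z)$ be its total mass. Put
$\psi_z=\varphi'_z/h(z)$ if $0<h(z)<\infty$, and $\psi_z=0$ otherwise. These
measures are measurable in $z$, and they are products over the components of
$G\setminus S$. Let $T\subseteq S$ and $z\in\Omega^T$. If $\psi_z=0$, the
normalized form of (C3) is trivial. Otherwise, by (C3), the marginal of
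$\psi_z$ on $\Omega^{S\setminus T}$ is concentrated on $K'=\prod_{v\in
S\setminus T}K_v$, where it has density $h(zy)/h(z)$ with respect to
$\varphi_{z,S}$. This density is finite almost everywhere on $K'$. Hence the
integral of $\psi_{zy}(C)$ over $B$ with respect to the marginal is
\[
\frac1{h(z)}\int_{B\cap K'}\varphi'_{zy}(C)\,d\varphi_{z,S}(y)=\psi_z(B\times C),
\]
as required.
\end{proof}

\subsection{Examples}

\begin{example}[Graphs with at most $d$ nodes]\label{EXA:SMALL}
The total mass $t(G,d)=\varphi(\Sigma_G)$ is the subgraph density introduced in
\cite{KLSz}. For $n\le d$, Lemma \ref{LEM:GRAM} gives
\begin{equation}\label{EQ:T}
t(G,d)=C_G\int_{\PP_G}\det(M)^{(d-n-1)/2}\,dM.
\end{equation}
If $G$ is complete, then $\PP_G$ contains only the identity matrix, and
$t(G,d)=C_G$; for instance, $t(K_3,3)=2/\pi$. For the $4$-cycle in dimension
$4$ the constant is $1/8$, and
\[
t(C_4,4)=\frac18\int_{-1}^1\int_{-1}^1\frac{da\,db}{\sqrt{(1-a^2)(1-b^2)}}
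=\frac{\pi^2}{8},
\]
the value obtained in \cite{KLSz} from spherical harmonics.

The integral in \eqref{EQ:T} is always finite. Since $\det M\le1$, it is enough
to check this with exponent $-1/2$. The Jacobian \eqref{EQ:JAC} is at most $1$,
so \eqref{EQ:DET} gives
\[
\int_{\PP_G}\frac{dM}{\sqrt{\det M}}\le
\int_{\PP_{G[S]}}\frac{dM'}{\sqrt{\det M'}}\ \int_{|w|<1}\frac{dw}{\sqrt{1-|w|^2}},
\]
and finiteness follows by induction.
\end{example}

\begin{example}[A partial map that is not regular]\label{EXA:IRREG}
Let $d=4$, and let $G$ be the tree consisting of an edge $uv$ with two leaves
attached to each end. Let $z$ map the leaves at $u$ to $e_3$ and $e_4$, and the
leaves at $v$ to $e_2$ and $(e_1-e_3)/\sqrt2$. These four vectors are linearly
independent. If we extend $z$ to $u$ first, then $x_v=\pm e_4$ almost surely.
If we extend it to $v$ first, then $x_v$ is uniform on a circle. So
$\mu_{z,uv}$ and $\mu_{z,vu}$ are mutually singular. Thus general position of
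$z$ alone does not make its sequential extension independent of the ordering,
which is why we singled out the regular maps.
\end{example}

\section{Open problems}

The two examples suggest the following questions.

\begin{problem}
For $n>d$ the Gram matrices have rank $d$, and their entries at nonadjacent
pairs are in general no longer free coordinates. Is there a substitute for
\eqref{EQ:T} that helps with the problem, posed in \cite{KLSz}, of deciding
when $t(G,d)$ is finite?
\end{problem}

\begin{problem}
Describe the regular partial maps in terms of linear algebra. For which pairs
$(G,S)$ is every member of $\Sigma_{G[S]}$ regular?
\end{problem}

\end{document}
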